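# Programming Néel revivals and arbitrary subharmonic responses with a two-frequency drive

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the PXP chain with detuning $\lambda_0[\sin\omega t+\sin c\omega t]$ is programmable through the three numbers $\lambda_0$, $\omega$ and $c$. For suitable rational $c$, the drive reproduces any sequence of global pulses followed by its mirror image, at arbitrarily low $\omega$ and uniformly in system size. As a consequence, the stroboscopic magnetization of the Néel state can follow any prescribed signal. Every fractional subharmonic can be realized, with amplitude arbitrarily close to the maximum and for arbitrarily many oscillations, in the thermodynamic limit. On finite symmetric bipartite lattices of any dimension, the drive exchanges the two Néel states with fidelity arbitrarily close to one. The results are analytical, and the drive amplitudes they require are very large.

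## Introduction

Quantum many-body scars cause a Rydberg chain to oscillate between its two Néel configurations [1,2]. In the PXP model these oscillations are damped. Additional interactions reduce the damping strongly, according to numerical evidence [3,4]. The transfer between Néel states also becomes perfect at large size within the forward-scattering approximation [5].

Periodic driving offers control without new interactions [6–9]. A many-body echo explains the observed period doubling [10] and can generate specific effective couplings [11]. However, the echo exchanges the Néel states only as well as the static model does. Reference [10] appeals to the conjectured perfect scars of Ref. [3], and lists higher-order subharmonics and continuous drives as open problems. Universality theorems for globally driven systems use additional resources, such as reflection-breaking fields [12] or two atomic species in a designed geometry [13].

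The closest work is that of Dutta, Panigrahi and Shukla [14]. For 22 spins under a two-frequency drive, they found scarring down to frequencies of one to two times the PXP coupling, together with several fractional responses. Their first-order Floquet Hamiltonian is unitarily equivalent to a multiple of the static PXP Hamiltonian. It therefore changes the speed of the oscillations, but not their amplitude or their number.

Here we show that the same model, waveform and initial state are subject to no such limits. The response frequency, the shape of the signal and the number of oscillations can all be prescribed, with one drive for all large system sizes.

## Theoretical framework

On a ring of even length $L$, let $P_j=(1-\sigma^z_j)/2$, $n_j=1-P_j$ and $e_j=P_{j-1}\sigma_j^+P_{j+1}$. Define $S^+=\sum_je_j$, $S^-=(S^+)^\dagger$ and $N=\sum_jn_j$. Up to a multiple of the identity, the Hamiltonian of Ref. [14] is

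$$H(t)=-\Omega(S^++S^-)+\lambda(t)N,\qquad \lambda(t)=\lambda_0[\sin\omega t+\sin c\omega t].\tag{1}$$

We set $\Omega=1$ and take $c=1+1/q$ with $q$ an integer. The period is $T=2\pi q/\omega$, and $U$ denotes the Floquet operator. The initial state $|Z_2\rangle$ has the even sites excited, and $F(t)$ is its return probability. The parity $\mathcal C=(-1)^N$ anticommutes with $S^\pm$.

A *pulse* is a unitary $R(\zeta)=\exp[-i(\zeta S^++\bar\zeta S^-)]$. Let $\mathfrak g$ be the complex span of $S^\pm$ and their nested commutators, with coefficients independent of $L$. It is closed under adjoints and graded by *charge*, the change in $N$. We call $W$ *reachable* if it is a finite product of exponentials of anti-Hermitian elements of $\mathfrak g$.

Unitaries $U_m$ converge *locally* to $V$ if $\sup_L\|U_m^\dagger QU_m-V^\dagger QV\|\to0$ for every local operator $Q$.

## Fractional frequency ratios as a universal control

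**Theorem 1.** *Let $W$ be reachable. For primes $M=2q+1\to\infty$, one can choose $\lambda_0$ and $\omega\to0$ so that*

$$U\longrightarrow \mathcal CW^\dagger\mathcal CW\quad\text{locally}.\tag{2}$$

*If $W$ is a finite product of pulses, one can take $\lambda_0\omega\asymp M^2$ and $\lambda_0/\omega\asymp M^{4M}$. The local error is then at most $M^{-1/3}$ times a constant and a power of $\ln M$.*

The mirrored form of Eq. (2) is forced by $\lambda(T-t)=-\lambda(t)$.

The mechanism is Landau–Zener–Stückelberg interference [15], which controls a single qubit when the phases between crossings can be set separately [16]. Each zero of $\lambda(t)$ acts as a weak pulse. In Eq. (1) the phases of these pulses cannot be set separately, since they are all proportional to $\lambda_0/\omega$. For prime $M$, however, the proportionality constants are rationally independent. A single parameter therefore tunes all $q$ phases of a half period. The proof, including the many-body Stark shifts between crossings, is in Secs. A and B of the Supplemental Material.

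## Writing patterns with global pulses

A blockaded configuration is a tiling of the bonds. An excited site is a dimer $\mathsf d$ covering its two bonds, and each remaining bond is a monomer $\mathsf a$. The Néel states contain only dimers. Each monomer switches the occupied sublattice.

Let $w$ be a word of $|w|$ bonds that begins and ends with $\mathsf d$. Consider the operator that replaces $\mathsf a^{|w|}$ by $w$ in a given window, and gives zero if the window contains anything else. We write $[w]$ for its sum over all windows and extend the notation linearly. Thus $[\mathsf d]=S^+$.

**Lemma.** *Let $w$ be a palindromic product of the pieces $\kappa=\mathsf{ddadd}$ and $\mathsf d^m$, $m\ge2$. Then $\mathfrak g$ contains an element that acts on the blockaded space, for $L$ larger than a fixed multiple of $|w|$, as*

$$A_w=[w]+\big[\text{longer words containing }\mathsf{daad}\big].\tag{3}$$

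*All words in $A_w$ have the same number of dimers.*

The proof is in Sec. C. The longer words will be harmless: they do not fit where $w$ fits exactly, and they never occur in the configurations we use.

## Designing arbitrary subharmonic responses

**Theorem 2.** *Let $f:\mathbb Z\to[-1,1]$ be even and $n$-periodic, with $f(0)=1$. Fix $\varepsilon>0$, an integer $K$ and $\omega_0>0$. There exist $q$, $\lambda_0$, $\omega<\omega_0$ and $L_0$ such that, for all even $L\ge L_0$, all sites $j$ and all $0\le k\le K$,*

$$\big|\langle\sigma_j^z(kT)\rangle-(-1)^jf(k)\big|<\varepsilon.\tag{4}$$

*If $n$ divides $k$, each spin differs from its initial value with probability below $\varepsilon/L_0$. In particular, $F(kT)>1-\varepsilon L/L_0$.*

The choice $f(k)=\cos(2\pi pk/n)$ gives a response at any fraction $p/n$ of the fundamental frequency $2\pi/T$. The choice $f(k)=(-1)^k$ exchanges the Néel patterns once per period. Taking $n=2K+1$ allows completely arbitrary values $f(1),\dots,f(K)$. Since $U$ is locally continuous in $(\lambda_0,\omega)$, the conclusions hold on an open set of drives.

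The construction in Sec. D has three steps. We open dilute holes of a fixed length in the Néel state, fill each hole with a marker, and make each block between two markers run through an $n$-step clock. The use of random defects to delimit registers under global control is due to Vollbrecht, Solano and Cirac [17]. Here the defects and all operations on them must be generated from $S^\pm$ alone.

## Néel exchange on finite lattices

Theorem 2 concerns large rings. For period doubling we can also treat every even ring, including $L=22$, as well as square, honeycomb and cubic tori. On a general graph, $e_j$ contains a projector on each neighbor of $j$.

**Theorem 3.** *Consider a finite, connected, regular bipartite graph with an automorphism exchanging its sublattices. Let $|A\rangle$ and $|B\rangle$ be its Néel states. There is a reachable $W$ with*

$$\mathcal CW^\dagger\mathcal CW\,\big(|A\rangle\pm|B\rangle\big)=\pm(-1)^{|A|}\big(|A\rangle\pm|B\rangle\big).\tag{5}$$

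*Hence, for any $\varepsilon$, $K$ and $\omega_0$, some drive (1) with $\omega<\omega_0$ makes the state alternate between $|A\rangle$ and $|B\rangle$ for $K$ periods, with fidelity above $1-\varepsilon$.*

The limiting Floquet operator thus has two exact cat eigenstates, with quasienergies differing by $\pi/T$. In this theorem the drive depends on the lattice. The proof is in Sec. E.

## Conclusion

A two-frequency detuning can impose any stroboscopic magnetization signal on the Néel state of the undeformed PXP chain. Neither low frequency nor the thermodynamic limit bounds the amplitude or the number of its oscillations.

These are existence results for a perfect blockade, and the amplitudes we obtain are far beyond experiment. The same responses can be produced without a large detuning by resonant pulses of adjustable phase. The accuracy and duration are fixed before the drive is chosen, and we claim neither frequency locking nor a time-crystalline phase. It remains open whether integer $c$ suffices, and how small $\lambda_0$ can be made.

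# Supplemental Material

Constants are independent of $L$ unless stated otherwise. Identities in Secs. C–E refer to the blockaded space. We write $\mathrm{ad}_YZ=[Y,Z]$.

## A. Locality estimates

We use the Lieb–Robinson bound [18] in the following form. Let $V$ be generated during a time $t$ by possibly time-dependent interactions of range $\rho$ and strength per site $J$. Let $Q$ be supported within distance $r\ge1$ of the origin. Dropping the interactions beyond distance $r+x$ changes $V^\dagger QV$ by at most

$$Cr\|Q\|\,e^{C\rho Jt-x/\rho}.\tag{S1}$$

Define $\|Q\|_j=\inf\sum_{r\ge1}r^j\|Q_r\|$, over decompositions $Q=\sum_rQ_r$ with $Q_r$ supported within distance $r$. For a finite-range sum $Y$, and for fixed $\rho$ and $J$, counting terms and applying (S1) give

$$\|[Y,Q]\|_j\le C\|Q\|_{j+1},\qquad\|V^\dagger QV\|_j\le C(1+t)^j\|Q\|_j.\tag{S2}$$

For products $U=u_m\cdots u_1$ and $V=v_m\cdots v_1$, telescoping gives

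$$\|U^\dagger QU-V^\dagger QV\|\le\sum_l\|u_l^\dagger Q^{(l)}u_l-v_l^\dagger Q^{(l)}v_l\|,\tag{S3}$$

where $Q^{(l)}$ is $Q$ evolved by $v_m\cdots v_{l+1}$. Only the reference evolution $V$ needs a locality bound. By (S2) and (S3), local convergence to reachable unitaries is preserved by products and inverses.

Let $Y,Y'\in\mathfrak g$ be anti-Hermitian. Taylor expansion and (S2) show that the replacements

$$e^{(Y+Y')/m}\to e^{Y/m}e^{Y'/m},\qquad e^{[Y,Y']/m}\to e^{Y/\sqrt m}e^{Y'/\sqrt m}e^{-Y/\sqrt m}e^{-Y'/\sqrt m}$$

change the evolved $Q$ by $O(m^{-3/2})\|Q\|_3$. By (S3), their $m$th powers converge locally. The anti-Hermitian elements of $\mathfrak g$ form the real Lie algebra generated by the pulse generators. Induction on the commutator depth shows that every reachable $W$ is a local limit of pulse sequences.

A diagonal argument therefore reduces Theorem 1 to a fixed sequence $W=\prod_lR(\tau_le^{i\varphi_l})$, with total area $\tau=\sum_l\tau_l>0$.

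## B. Floquet operator of the two-frequency drive

### Zeros of the drive

With $s=\pi t/T$, we have $\lambda=2\lambda_0\sin(Ms)\cos s$. Its zeros $z$ in one period are $t_k=kT/M$ for $0\le k<M$, and $T/2$. They are simple and at least $T/2M$ apart. Let $g_z=|\dot\lambda(z)|^{-1/2}$, so that

$$g_{t_k}^{-2}=\lambda_0\omega\,\frac Mq\left|\cos\frac{\pi k}M\right|,\qquad g_{T/2}^{-2}=\frac{\lambda_0\omega}q.$$

We fix the product $\lambda_0\omega$ by requiring $\sqrt{2\pi}\sum_{k=1}^qg_{t_k}=\tau$. Then $\lambda_0\omega\asymp M^2$, and the $j$th zero from $T/2$ has $g_z^2\asymp1/(Mj)$. Consequently

$$\max_zg_z^2=O(M^{-1}),\quad g_0^2=O(M^{-2}),\quad\sum_zg_z=O(1),\quad\sum_zg_z^2=O\!\left(\frac{\ln M}M\right).\tag{S4}$$

### Tuning the phases

Let $\chi(t)=\int_0^t\lambda$. Since $c\omega t_k=2\pi k-\omega t_k$,

$$\chi(t_k)=X\gamma_k,\qquad X=\frac{\lambda_0}{2\omega}\Big(1+\frac1c\Big),\qquad\gamma_k=2-2\cos\frac{2\pi qk}M.$$

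Suppose $\beta=\sum_{k=1}^qm_k\gamma_k$ vanishes, with integer $m_k$. Consider $\sum_km_k(2-x^{qk}-x^{-qk})$, with exponents reduced modulo $M$. This polynomial vanishes at $1$ and at a primitive $M$th root of unity. Since $M$ is prime, it vanishes at all $M$th roots of unity, and so it is zero. The exponents $\pm qk$ are distinct and nonzero modulo $M$, so all $m_k=0$.

For nonzero $(m_k)$ with $|m_k|\le M^3$, the number $\beta$ is therefore a nonzero algebraic integer in a field of degree $q$. Its conjugates have modulus at most $4qM^3$, and their product has modulus at least one. Hence

$$|\beta|\ge(4qM^3)^{1-q}.\tag{S5}$$

We now make the Fejér-kernel proof of Kronecker's theorem [19] quantitative. Given any phases $\phi_k$, consider

$$I(X)=\Big(M^{-2}-\sum_{k=1}^q[1-\cos(X\gamma_k-\phi_k)]\Big)\prod_{k=1}^q\sum_{|m|<M^3}\Big(1-\frac{|m|}{M^3}\Big)e^{im(X\gamma_k-\phi_k)}.$$

The constant term of $I$ is $M^{-2}-qM^{-3}>1/(2M^2)$. Its other coefficients have total modulus at most $M^{3q+1}$. By (S5), they contribute at most $(2/M)^{M/2}$ to the average of $I$ over $[M^{4M},2M^{4M}]$.

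For large $M$, some $X$ in this interval thus has $I(X)>0$. The Fejér kernels are nonnegative, so

$$\chi(t_k)=\phi_k+O(1/M)\pmod{2\pi},\qquad1\le k\le q.\tag{S6}$$

This choice fixes $\lambda_0/\omega$. It gives $\omega\asymp M^{1-2M}$ and $\ln T=O(M\ln M)$.

### Evolution between the zeros

Below, $\lesssim$ allows a constant and a power of $\ln M$. Since $\chi(T)=0$, the operator $U$ is generated by the rotating-frame Hamiltonian $\tilde H=-(e^{i\chi}S^++e^{-i\chi}S^-)$.

Surround each zero by a zone $|t-z|\le b=M^{-2/3}$. Comparing poles and the limits $\mathrm{Im}\,t\to\pm\infty$ gives

$$\frac1{\lambda(t)}=\sum_z\frac{\pi/T}{\dot\lambda(z)}\cot\frac{\pi(t-z)}T=\dot\Theta(t),\qquad\Theta(t)=\sum_z\frac{\ln|\sin[\pi(t-z)/T]|}{\dot\lambda(z)}.$$

Outside the zones, (S4) gives $|\Theta|=O(\ln^2M)$ and $1/|\lambda|\le\sum_zg_z^2/\mathrm{dist}(t,z)\le1$. At the zone edges,

$$\frac1{|\lambda(z\pm b)|}\le\frac{2g_z^2}b,\qquad|\Theta(z\pm b)|\lesssim Mg_z^2+\frac1M,\qquad|\Theta(z+b)-\Theta(z-b)|\lesssim\frac1T.\tag{S7}$$

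The drive is a trigonometric polynomial of degree $q+1$ with $2q+2$ real zeros per period. Hence $|\lambda|$ has exactly one critical point between consecutive zeros. This bounds the total variation of $1/\lambda$ by its edge values. Minkowski's inequality also gives $\int\lambda^{-2}dt\le(2/b)(\sum_zg_z^2)^2$ outside the zones. Therefore

$$\sum_{z,\pm}\frac1{|\lambda(z\pm b)|}+\int_{\rm outside}\frac{1+|\dot\lambda|}{\lambda^2}\,dt\lesssim M^{-1/3}.\tag{S8}$$

Let $G=[S^+,S^-]$, $\Lambda=-(e^{i\chi}S^+-e^{-i\chi}S^-)/\lambda$ and $D=\mathrm{ad}_\Lambda$. Then

$$\dot\Lambda=i\tilde H-(\dot\lambda/\lambda)\Lambda,\qquad[\tilde H,\Lambda]=-2G/\lambda.$$

For an operator with $\|Q\|_3=O(1)$, put $Q(t)=e^{-i\Theta G}Qe^{i\Theta G}$ and $\hat Q=(1-D+D^2/2)Q(t)$. Direct differentiation yields

$$\partial_t\hat Q+i[\tilde H,\hat Q]=\Big(\frac{D^2}2-D\Big)\dot Q(t)+\frac{\dot\lambda}\lambda(D-D^2)Q(t)+\frac i2[\tilde H,D^2Q(t)].$$

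By (S2), the right side has norm $\lesssim(1+|\dot\lambda|)/\lambda^2$, and $\|\hat Q-Q(t)\|\lesssim1/|\lambda|$. On an interval $[t',t'']$ between zones, the exact Heisenberg evolution therefore maps $Q(t'')$ to $Q(t')$, up to that interval's share of (S8).

### Evolution across the zeros

Put $\zeta_z=-\int_{z-b}^{z+b}e^{i\chi}dt$. The Fresnel integral and $|\ddot\lambda|=O(\lambda_0\omega^2)$ give

$$\zeta_z=-\sqrt{2\pi}\,g_z\,e^{i\chi(z)+i(\pi/4)\,\mathrm{sgn}\dot\lambda(z)}+O(g_z^2/b+\lambda_0\omega^2).\tag{S9}$$

The errors in (S9) sum to $\lesssim M^{-1/3}$, and $\sum_z|\zeta_z|=O(1)$. A local operator evolved by any number of these pulses thus keeps $\|\cdot\|_3=O(1)$.

The exact evolution through a zone agrees with $R(\zeta_z)$ to first order, with error $\lesssim b^2$. Interchanging $R(\zeta_z)$ and $e^{-i\Theta G}$ costs $\lesssim|\zeta_z||\Theta|\le2b|\Theta|$. Indeed, the difference vanishes when either parameter does, and (S2) bounds its mixed derivative.

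By (S4) and (S7), these errors and the mismatches of $\Theta$ across the zones sum to $\lesssim Mb^2+b$. The half zones at $0$ and $T$, the end values $\Theta(\pm b)$ and the pulse at $T/2$ contribute $\lesssim b$.

We now telescope over all zones and intervals, as in (S3). Since $\chi(T-t)=\chi(t)$, we have $\zeta_{T-z}=\zeta_z$. Also, $\mathcal CR(\zeta)^\dagger\mathcal C=R(\zeta)$. Hence $U$ equals $\mathcal CW'^\dagger\mathcal CW'$ up to a local error $\lesssim M^{-1/3}$, where

$$W'=R(\zeta_{t_q})\cdots R(\zeta_{t_1}).$$

Split $t_1,\dots,t_q$ into consecutive groups with $\sqrt{2\pi}\sum g_z=\tau_l+O(M^{-1/2})$. Use (S6) to give the leading term of (S9) the argument $\varphi_l+O(1/M)$ throughout group $l$. Then $W'$ equals $W$ up to a local error $\lesssim M^{-1/3}$, and the same holds for their inverses. This proves Theorem 1. ∎

On a fixed finite graph all commutators are bounded. The arguments of Secs. A and B then apply with constants depending on the graph.

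## C. Pattern operators

### Two seed identities

The $e_j$ commute with each other, and $e_j^2=e_je_{j+1}=e_j^\dagger e_{j\pm1}=0$. For commuting operators $B_i$ with $B_i^2=0$,

$$e^{x\,\mathrm{ad}_{\sum B_i}}Y=\prod_i(1+xB_i)\;Y\;\prod_i(1-xB_i).\tag{S10}$$

Any $B_i$ that commutes with $Y$ may be omitted.

First take $B_i=e_i$ and $Y=e_0^\dagger e_2^\dagger\cdots e_{2m-2}^\dagger$. Only $-1\le i\le2m-1$ matter. At most $m$ factors can stand on the right, at the even sites. At most $m+1$ can stand on the left, and this maximum requires the odd sites. Summing over translations gives

$$\frac{\mathrm{ad}_{S^+}^{2m+1}[\mathsf d^m]^\dagger}{(2m+1)!}=(-1)^m[\mathsf d^{m+1}].$$

Hence every $[\mathsf d^m]$ lies in $\mathfrak g$.

Next take $B_i=e_ie_{i+2}$ and $Y=B_0^\dagger$. Only $-3\le i\le3$ matter. Factors on the same side must have indices at least four apart, and those on the right must have even indices. The nonzero terms of order $x^3$ are:

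| Right factors | Left factors | Contribution |
|---|---|---|
| $B_0$ | $B_{-3}B_1,\ B_{-2}B_2,\ B_{-1}B_3$ | $-3\,\mathsf d^4$ |
| $B_0$ | $B_{-3}B_2,\ B_{-2}B_3$ | $-2\,\mathsf{ddadd}$ |
| $B_0$ | $B_{-3}B_3$ | $-\mathsf{ddaadd}$ |
| $B_{-2}B_2$ | $B_0$ | $+\mathsf d^4$ |

Three factors do not fit on one side. A single right factor $B_2$ leaves site $4$ occupied, so the left indices lie in $[-3,0]$ and no pair fits. The case $B_{-2}$ is its mirror image. Thus

$$\tfrac16\,\mathrm{ad}_{[\mathsf d^2]}^3[\mathsf d^2]^\dagger=-2[\mathsf d^4]-2[y],\qquad y=\kappa+\tfrac12\mathsf{ddaadd},$$

and $[y]\in\mathfrak g$.

### Concatenation

Let $u$ and $v$ be words that begin and end with $\mathsf{dd}$ and contain no $\mathsf{aaa}$. We claim that

$$\mathrm{ad}_{[u]}\mathrm{ad}_{[v]}G=-[uv+vu].\tag{S11}$$

A direct calculation gives

$$G=4N-L-\sum_jn_jn_{j+2}+\sum_j(e_je_{j+1}^\dagger+\mathrm{h.c.}).$$

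Fix one placement $\hat u$ of $u$ and one placement $\hat v$ of $v$. They commute, and their product vanishes if their windows overlap. The diagonal part of $G$ contributes only through $-n_jn_{j+2}$. It gives $-\hat u\hat v$ when the windows abut, which sums to the right side of (S11).

It remains to show that a hop $\eta$ does not contribute. A hop exchanges $\mathsf{ad}$ and $\mathsf{da}$ on three bonds. The double commutator is

$$\hat u\hat v\eta-\hat u\eta\hat v-\hat v\eta\hat u+\eta\hat u\hat v,$$

and it vanishes unless $\eta$ meets both windows.

*Overlapping windows.* The first and last products vanish. After $\hat v$ and one hop, the end bonds of its window are still covered, because the flanks $\mathsf{dd}$ block inward hops. Its interior monomer runs have length at most three. Since $|u|\ge4$, we get $\hat u\eta\hat v=0$. Likewise $\hat v\eta\hat u=0$.

*Disjoint windows.* The three bonds of $\eta$ include an end bond of each window. These two bonds cannot both be empty after the hop, nor belong to different dimers before it. So the first and last products vanish. In $\hat u\eta\hat v$, the hop must move the end dimer of $v$ onto the window of $u$, and the product vanishes. The same holds for $\hat v\eta\hat u$.

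This proves (S11). The combinations of such words that lie in $\mathfrak g$ are therefore closed under $u\circ v=uv+vu$. The identities

$$2u^2=u\circ u,\qquad2uvu=u\circ(u\circ v)-u^2\circ v$$

build every palindrome in $y$ and $\mathsf d^m$, $m\ge2$, from its center outwards. Replacing each $\kappa$ in $w$ by $y$ defines $A_w$ and proves the Lemma. ∎

## D. Construction of the subharmonic response

Fix $f$ and $K$, on which constants may now depend. Let $\theta>0$ be small.

### Opening holes

A *hole* is a maximal run of exactly 36 monomers. A configuration is *clean* in a region if all its dimers there are on even sites and all its monomers there belong to holes. Define

$$\Phi=\sum_{l=1}^{40}(-1)^{l-1}\theta^l[\mathsf d^{18l}]^\dagger.$$

The local terms of $\Phi$ commute and erase disjoint strings of dimers. Amplitudes in $e^\Phi|Z_2\rangle$ therefore factorize over monomer runs. The weight of a run of length $36l$ is the coefficient of $x^l$ in

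$$\Big[1-\sum_{l'=1}^{40}(-1)^{l'-1}(\theta x)^{l'}\Big]^{-1}=1+\theta x+O\big((\theta x)^{41}\big).$$

Through order $\theta^{40}$, only clean configurations occur, with weight $\theta$ per hole.

We replace $e^\Phi$ by a unitary, order by order. Suppose that, as formal power series over $\mathfrak g$,

$$e^\Phi=e^{\theta Y_1}\cdots e^{\theta^{l-1}Y_{l-1}}\;e^{\theta^lZ+O(\theta^{l+1})}\;e^\Psi,$$

where $\Psi=O(\theta)$ has only nonnegative charges. This is true for $l=1$. Let $Z_-$ be the negative-charge part of $Z$, and put $Y_l=Z_--Z_-^\dagger$. Then $Z-Y_l$ has only nonnegative charges. The Baker–Campbell–Hausdorff formula absorbs it into $\Psi$ and gives the same form at order $l+1$. All charges that occur are even.

Operators of positive charge annihilate $|Z_2\rangle$. Finite-range operators of zero charge multiply it by a scalar when $L$ is large. Hence the reachable unitary $V_1=e^{\theta Y_1}\cdots e^{\theta^{40}Y_{40}}$ commutes with $\mathcal C$, and $|\psi\rangle=V_1|Z_2\rangle$ is proportional to $e^\Phi|Z_2\rangle$ through order $\theta^{40}$.

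By (S2), each $\theta$-derivative of a local expectation value in $\psi$ is bounded uniformly in $L$. Taylor's theorem then gives the first two of the following properties.

1. Cleanliness fails at a given position with probability $O(\theta^{82})$.
2. A hole begins at a given dimer position of $|Z_2\rangle$ with probability $\theta^2+O(\theta^3)$.
3. The number of holes in an interval of length $x$ has variance $O(x)$.

The third follows from (S1), which implies exponential clustering because $|Z_2\rangle$ is a product state.

Set $r_1=\lceil\theta^{-1}\rceil$ and $r_2=\lceil\theta^{-5}\rceil$. A string $\mathsf d^r$ between consecutive holes is *active* if $r_1\le r\le r_2$. A union bound for nearby holes, and Chebyshev's inequality for long intervals without holes, give

$$\Pr(\text{a given site is in no active string})=O\Big(\theta^2r_1+\frac1{\theta^4r_2}\Big)=O(\theta).\tag{S12}$$

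### Filling the holes

The *marker* $\mu=\kappa^4$ has 36 bonds and 16 dimers. Define

$$V_2=\exp\big[-\tfrac{i\pi}2(A_\mu+A_\mu^\dagger)\big].$$

Take a clean configuration with some holes replaced by markers. Then $A_\mu$ can only fill a hole with $\mu$, because its other words are too long. Its adjoint can only empty a marker. Indeed, $\mathsf{daad}$ does not occur, and monomers of different markers are separated by at least five dimers. So $V_2$ is an independent $\pi$ pulse on each hole, and it fills all of them.

Since $V_2|Z_2\rangle=|Z_2\rangle$, the unitary $V=V_2V_1V_2^\dagger$ satisfies

$$V|Z_2\rangle=V_2|\psi\rangle,\qquad[V,\mathcal C]=0,\qquad\|V\sigma_j^zV^\dagger-\sigma_j^z\|=O(\theta).\tag{S13}$$

### A clock in each block

An active string and the adjacent half of each marker form a *block* $\kappa^2x\kappa^2$, initially with $x=\mathsf d^r$. For $1\le k\le n/2$, choose distinct integers

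$$i_k=\tfrac r4[1+f(k)]+O(n),\qquad2\le i_k\le(r-25)/2.$$

With $i=i_k$, define two palindromes of length $2r$:

$$x_k^-=\mathsf d^i\kappa\,\mathsf d^{r-2i-9}\kappa\,\mathsf d^i,\qquad x_k^+=\mathsf d^i\kappa\,\mathsf d^m\kappa\,\mathsf d^{m'}\kappa\,\mathsf d^m\kappa\,\mathsf d^i.$$

Here $2m+m'=r-2i-18$ and $m'\in\{2,3\}$. The word $x_k^-$ has $r-1$ dimers, and $x_k^+$ has $r-2$. In both, $r-2i+O(1)$ dimers lie on odd sites. The average of $(-1)^j\sigma_j^z$ over either sublattice of the string is therefore $f(k)+O(n/r)$.

Define orthonormal clock states, labeled modulo $n$, by

$$|0\rangle=|\mathsf d^r\rangle,\qquad|{\pm k}\rangle=\frac{|x_k^+\rangle\pm|x_k^-\rangle}{\sqrt2}\quad(0<k<n/2).$$

For even $n$, also put $|n/2\rangle=|x^+_{n/2}\rangle$. Up to a common sign, $\mathcal C$ maps $|k\rangle$ to $|{-k}\rangle$.

Let $h^{(r)}$ have eigenvalue $2\pi p/n$ on the Fourier mode $n^{-1/2}\sum_ke^{2\pi ipk/n}|k\rangle$, for $|p|<n/2$. For even $n$, let it act as $\pi\sigma^x$ between the mode $p=n/2$ and the unused state $|x^-_{n/2}\rangle$. Then $h^{(r)}$ anticommutes with $\mathcal C$, and $e^{-ih^{(r)}}|k\rangle=|k+1\rangle$.

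Summing over the block words $w,w'$ of each length, define

$$H_*=\sum_{r=r_1}^{r_2}\sum_{w,w'}h^{(r)}_{w'w}\,[A_{w'},A_w^\dagger].\tag{S14}$$

This is a Hermitian element of $\mathfrak g$ that anticommutes with $\mathcal C$.

We claim that $H_*$ acts as the sum of the $h^{(r)}$ over the blocks, on filled clean configurations whose blocks contain any of their words. In such a configuration $A_{w'}$ gives zero, since no long window is empty. Two consecutive monomers are separated by exactly four dimers only inside a marker. Every occurrence of a block word is therefore an entire block.

The operator $A_w^\dagger$ erases that block. It leaves exactly $|w|$ monomers, bounded by dimers of the remaining half markers. Then $A_{w'}$ can only write $w'$ in the same place. This proves the claim.

Now take the reachable unitary $W=e^{-iH_*/2}V$. It satisfies

$$U_*:=\mathcal CW^\dagger\mathcal CW=V^\dagger e^{-iH_*}V,\qquad U_*^k|Z_2\rangle=V^\dagger e^{-ikH_*}V_2|\psi\rangle.\tag{S15}$$

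### System-size dependence

A long chain is not clean everywhere, so we localize the argument. The Hamiltonian $H_*$ has range $O(r_2)$ and strength per site $O(r_2^2)$. Put $\ell=r_2^5$ and $L_0=10\ell$.

To evaluate $\sigma^z_j$, $j\in\{0,1\}$, in the state (S15) with $k\le K$, make four replacements:

- Truncate $V\sigma^z_jV^\dagger$ to radius $r_2$.
- Keep the terms of $H_*$ whose windows both start within distance $\ell$.
- Keep the terms generating $V_2$ that start within distance $2\ell$.
- Project $\psi$ onto configurations that are clean within distance $3\ell$.

By (S1), the first three errors are smaller than any power of $\theta$. The fourth is $O(\sqrt{\ell\theta^{82}})=O(\theta^{28})$. After these replacements, the markers are fixed and every retained block is exactly in the state $|k\rangle$.

If $n$ divides $k$, the blocks have returned to $|0\rangle$. Each spin then has its initial expectation value up to $O(\theta^{28})$. This is $o(1/L_0)$, since $L_0=O(\theta^{-25})$.

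For general $k$, use (S13) to replace $V\sigma_j^zV^\dagger$ by $\sigma_j^z$ before localizing. This operator is diagonal, so different marker configurations do not interfere. The state $\psi$ is invariant under translation by two sites. Site $j$ is therefore equally likely to be at each position of its sublattice within an active string of given length. With (S12), we obtain

$$(-1)^j\langle\sigma_j^z\rangle=f(k)+O(n/r_1)+O(\theta)=f(k)+O(\theta).$$

Translation by two sites extends both estimates to all $j$.

Choose $\theta$ so that $U_*$ satisfies Theorem 2 with $\varepsilon/2$ in place of $\varepsilon$. Theorem 1 then supplies a drive with $\omega<\omega_0$ that reproduces these expectation values within $\varepsilon/(2L_0)$, for all $k\le K$ and all $L$. The fidelity bound follows from a union bound over sites. This proves Theorem 2. ∎

## E. Finite lattices

In a regular bipartite graph, an independent set contains at most half the vertices. If it contains exactly half, it meets every edge, so its complement is also independent. By connectedness, the eigenspace of largest $N$ is spanned by $|A\rangle$ and $|B\rangle$.

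Write $S^+=S_A^++S_B^+$, and let $|\varnothing\rangle$ be the empty configuration. The $e_j$ commute and square to zero, so $e^{S^-}|A\rangle=e^{S_A^+}|\varnothing\rangle$. The invertible operator $\Gamma=e^{-S^+/2}e^{S^-}$ therefore satisfies

$$\Gamma|A\rangle=e^{(S_A^+-S_B^+)/2}|\varnothing\rangle,\qquad\Gamma|B\rangle=\mathcal C\,\Gamma|A\rangle.$$

These states belong to the variational family of Ref. [20]. With $|\pm\rangle=|A\rangle\pm|B\rangle$, we have $\mathcal C\Gamma|\pm\rangle=\pm\Gamma|\pm\rangle$.

We extract a unitary from $\Gamma$ by a flow of QR type [21]. Join the identity to $\Gamma$ by $\dot\Gamma(s)=Y(s)\Gamma(s)$, where $Y=S^-$ for $0\le s<1$ and $Y=-S^+/2$ for $1\le s\le2$. Solve

$$\dot W=W(Z_--Z_-^\dagger),\qquad Z=W^\dagger YW,\qquad W(0)=1,$$

where $Z_-$ is again the negative-charge part.

On a finite graph, the reachable unitaries form a connected Lie group whose adjoint action preserves $\mathfrak g$. The equation defines a bounded vector field on this group. Its solution therefore exists on $[0,2]$ and is reachable.

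The operator $p=W^\dagger\Gamma$ obeys $\dot p=(Z-Z_-+Z_-^\dagger)p$. This generator has only nonnegative charges, so it preserves the span of $|A\rangle$ and $|B\rangle$. It also commutes with the automorphism that exchanges them. Hence $p|\pm\rangle\propto|\pm\rangle$, and at $s=2$ we have $W|\pm\rangle\propto\Gamma|\pm\rangle$.

It follows that $W^\dagger\mathcal CW|\pm\rangle=\pm|\pm\rangle$. Since $\mathcal C|\pm\rangle=(-1)^{|A|}|\pm\rangle$, Eq. (5) holds. The finite-graph form of Theorem 1, applied to the projectors onto $|A\rangle$ and $|B\rangle$, completes the proof of Theorem 3. ∎
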